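# Prescribing the Poisson boundary, and the Choquet–Deny property for arbitrary measured groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendschot, Chakraborty, Donvil, Kim and Klisse determined when a discrete measured groupoid has a non-trivial Poisson boundary. We determine which spaces occur as Poisson boundaries, and we remove the discreteness assumption. An action of a measured groupoid with a Haar system is the Poisson boundary of a non-degenerate, absolutely continuous, invariant Markov operator if and only if it is amenable and strongly approximately transitive. We deduce that a measured groupoid is Choquet–Deny if and only if almost all its orbits are finite and almost all its isotropy groups are Choquet–Deny. In the discrete case, failure is always witnessed by a symmetric operator of bounded entropy.

## 1. Introduction

A *kernel* on a measured groupoid is an invariant Markov operator whose transition probabilities are absolutely continuous with respect to the Haar system. For discrete groupoids absolute continuity is automatic. The groupoid is *Choquet–Deny* if every non-degenerate kernel has only constant bounded harmonic functions on almost every fibre. Precise definitions are in §2.

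### Known results

Theorem A of [BCDKK] says that a **discrete** measured groupoid is Choquet–Deny if and only if almost all orbits are finite and almost all isotropy groups are Choquet–Deny.

A countable group is Choquet–Deny if and only if it is FC-hypercentral [J04, FHTV]. Otherwise it carries a fully supported, symmetric, finite-entropy measure with non-trivial boundary [FHTV]. For connected groups and spread-out measures, the Choquet–Deny property is equivalent to polynomial growth, by Azencott, Guivarc'h and Jaworski; see [J95]. Bénard and Frisch [BF] recently settled the version with singular measures for connected Lie groups. I know of no classification for non-discrete groupoids.

A finer question is which spaces are Poisson boundaries. Poisson boundaries are amenable [Zi, Ka], and those of groups are strongly approximately transitive (SAT) [J94, J95]. The general converses that I know are the following.

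* The trivial boundary occurs for every amenable group [KV, Ro] and every amenable groupoid [CL, BK].
* Amenable actions of a group $G$ are boundaries of Markov chains on $G\times\mathbb N$ [AEG]. If they are also approximately transitive, they are boundaries of *time-dependent* walks on $G$ [CW, EG]. Neither result produces an ordinary random walk on $G$.

### New results

Let $\mathcal G$ be any measured groupoid. A *boundary* is an equivariant quotient of the Poisson boundary.

**Theorem 1.** *Let $Y$ be a $\mathcal G$-space.*

*(a) $Y$ is a boundary of some non-degenerate kernel if and only if it is SAT.*

*(b) $Y$ is the Poisson boundary of some non-degenerate kernel if and only if it is SAT and amenable.*

*In both cases the kernel can be chosen with a strictly positive density.*

To my knowledge this is new even for countable groups. The case of one-point fibres is the theorem of [KV, Ro, CL]. The next result describes the SAT condition in terms of orbits and isotropy.

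**Theorem 2.**

*(a) If almost every orbit is finite, a $\mathcal G$-space $Y$ is SAT if and only if almost every isotropy group $G_x$ acts on $Y_x$ in a SAT way.*

*(b) If almost every orbit is infinite, every constant bundle over the unit space is SAT.*

*(c) If almost every orbit is diffuse, or if $\mathcal G$ is properly infinite, then every $\mathcal G$-space is SAT. Hence the Poisson boundaries of $\mathcal G$ are exactly its amenable spaces.*

Part (c) covers actions of connected groups without fixed points, and discrete groupoids whose orbit relation has type $\mathrm I_\infty$, $\mathrm{II}_\infty$ or $\mathrm{III}$. By (b) and Theorem 1, an amenable groupoid with infinite orbits has, for every $d\ge1$, a non-degenerate kernel whose bounded harmonic functions have dimension exactly $d$ on almost every fibre.

**Theorem 3.** *For every measured groupoid the following are equivalent.*

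1. *It is Choquet–Deny.*
2. *Almost every orbit is finite, and almost every isotropy group is Choquet–Deny.*
3. *Almost every orbit is finite, and almost every isotropy group has no non-trivial SAT action.*

The discrete case of (1)⇔(2) is [BCDKK, Theorem A], which we do not use. In that case we also strengthen the conclusion.

**Theorem 4.** *If a discrete measured groupoid is not Choquet–Deny, this is witnessed by a fully supported kernel that is symmetric, $p(g)=p(g^{-1})$, and has uniformly bounded entropy. If all orbits are infinite, such a kernel can be chosen with non-constant bounded harmonic functions on every fibre.*

Singular operators are not treated here, and Theorem 1 gives no symmetry or moment bounds. For general locally compact isotropy groups, the criterion in Theorem 3(3) is dynamical rather than algebraic.

**Borrowed ideas.** Mixing a sequence of better and better measures goes back to [KV, Ro]. The use of records comes from [FHTV] and [EK]. Lemma 5 is a simultaneous version of the convexity description of SAT in [J94]. The return-time argument in §6 is that of [BCDKK], and §7 adapts the switching elements of [FHTV].

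## 2. Definitions

**Groupoids.** As in [AR, Ka], a measured groupoid is a standard Borel groupoid $\mathcal G$, with unit space $X$ and source and range maps $s,r$, together with the following data.

* A Borel family of measures $\lambda^x$ on $\mathcal G^x=r^{-1}(x)$ with $g\lambda^{s(g)}=\lambda^{r(g)}$. We require a Borel function $f>0$ for which every $q_x=f\lambda^x$ is a probability measure.
* A probability measure $m$ on $X$ such that inversion preserves the class of $\int\lambda^x\,dm(x)$.

Thus, for Borel $N\subset X$,
$$m(N)=0\iff \lambda^x(s^{-1}N)=0\text{ for a.e. }x. \tag{1}$$

**Spaces.** A $\mathcal G$-space is a standard Borel space $Y$ with a Borel map $\pi:Y\to X$, a Borel action of $\mathcal G$, and a Borel family of probability measures $\beta_x$ on the fibres $Y_x$ such that $g\beta_{s(g)}\sim\beta_{r(g)}$. One example is $\mathcal G$ itself, with $\pi=r$ and $\beta=q$. Another is a *constant bundle* $X\times Z$, where $Z$ is a standard probability space and $g(s(g),z)=(r(g),z)$.

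Let $L^1(Y_x)$ be the space of finite real measures absolutely continuous with respect to $\beta_x$, with the total variation norm. Let $\operatorname{Prob}(Y_x)$ be the set of probability measures in it.

A *section* is a Borel family $\eta_x\in\operatorname{Prob}(Y_x)$. It is *positive* if $\eta_x\sim\beta_x$. A *kernel* is a section of $\mathcal G$. A *signed kernel* is a Borel family $\sigma_x\in L^1(\mathcal G^x)$ with $\|\sigma_x\|\le1$. We identify families that agree almost everywhere. Such families have jointly Borel densities, so all norms below depend in a Borel way on the parameters.

On each standard Borel space fix an increasing sequence of finite Borel partitions that separates points. Normalized rational step functions give a sequence of positive sections of $Y$ that is dense in every $\operatorname{Prob}(Y_x)$. For $Y=\mathcal G$ we call this sequence $(k^j)$. Likewise there are signed kernels $(\sigma^i)$ dense in the unit ball of every $L^1(\mathcal G^x)$.

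**Convolution.** Write $g\eta$ for $g\eta_{s(g)}$. For $\sigma\in L^1(\mathcal G^x)$ put
$$\sigma*\eta=\int g\eta\,d\sigma(g).$$
For a signed kernel put $(\sigma*\eta)_x=\sigma_x*\eta$. Convolution is associative, and by (1) it respects equality almost everywhere.

For a family $\xi$, let $\|\xi\|_\infty=\operatorname{ess\,sup}_x\|\xi_x\|$ and $\|\xi\|_1=\int\|\xi_x\|\,dm$. Every signed kernel $\sigma$ satisfies
$$\|\sigma*\eta-\sigma*\zeta\|_\infty\le\|\eta-\zeta\|_\infty. \tag{2}$$
The finite measure $\int s_*|\sigma_x|\,dm$ is absolutely continuous with respect to $m$. So for each $\varepsilon>0$ there is $\delta>0$ such that, for all kernels $a,b$,
$$m\{x:a_x\ne b_x\}<\delta\ \Longrightarrow\ \|\sigma*a-\sigma*b\|_1<\varepsilon. \tag{3}$$

**Harmonic functions.** For a kernel $p$, let $H_x(p)$ be the space of $f\in L^\infty(\mathcal G^x)$ with $f(g)=\int f(gh)\,dp_{s(g)}(h)$ almost everywhere. It suffices to consider real functions.

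The kernel is *non-degenerate* if $p'=\sum_{n\ge1}2^{-n}p^{*n}$ is positive. The groupoid is *Choquet–Deny* if, for every non-degenerate $p$, the space $H_x(p)$ consists of constants for almost every $x$. Since $H_x(p)\subset H_x(p')$, it is enough to test positive kernels. This agrees with [BCDKK] in the discrete case. Taking $X$ to be a point defines the property for locally compact second countable groups.

**Boundaries.** Let $\nu$ be a positive section with $p*\nu=\nu$. For almost every $x$, the Poisson transform
$$\Pi_x\varphi(g)=\int\varphi\,d(g\nu)$$
maps $L^\infty(Y_x)$ into $H_x(p)$. We say that $Y$ is the *Poisson boundary* of $p$ if, for some such $\nu$, almost every $\Pi_x$ is a surjective isometry.

Put $\psi(v)=\min(v,1-v)$. We say that $Y$ is a *boundary* of $p$ if, for some such $\nu$, for almost every $x$ and every Borel $A\subset Y_x$,
$$\int\psi(g\nu(A))\,dp^{*t}_x(g)\longrightarrow0\qquad(t\to\infty). \tag{4}$$
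This says that along the Markov chain $(w_t)$, the martingale $w_t\nu(A)$ tends to $0$ or $1$. It is the usual condition for $Y_x$ to be a quotient of the Poisson boundary.

**SAT.** We call $Y$ *SAT* if it has a positive section $\nu$ such that, for almost every $x$ and every non-null $A\subset Y_x$,
$$\operatorname*{ess\,sup}_{g\in\mathcal G^x}g\nu(A)=1. \tag{5}$$
Equivalently, almost every $\Pi_x:L^\infty(Y_x)\to L^\infty(\mathcal G^x)$ is isometric. For groups this is Jaworski's property in the form used in [FG], with $\nu$ quasi-invariant. In that case it does not depend on the choice of $\nu$ in its measure class.

**Amenability.** The space $Y$ is *amenable* if there are Borel families $\mu^n_y\in\operatorname{Prob}(\mathcal G^{\pi(y)})$, $y\in Y$, such that
$$\|g\mu^n_{g^{-1}y}-\mu^n_y\|\to0\quad\text{in measure with respect to }\int q_x\otimes\beta_x\,dm(x). \tag{6}$$
This is Reiter's condition for the groupoid $\mathcal G\ltimes Y$; see [AR, Proposition 3.2.14] and [Ka, §2.2].

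**Orbits.** Put $o_x=s_*q_x$. The class of $o_x$ is constant along orbits. We call the orbit of $x$ *finite* if $o_x$ is carried by a finite set, *infinite* otherwise, and *diffuse* if $o_x$ has no atoms. For discrete groupoids, and for locally compact Hausdorff groupoids with fully supported Haar systems, "finite" has its literal meaning.

Finally, $\mathcal G$ is *properly infinite* if there are Borel maps $\gamma_1,\gamma_2,\dots$ from a conull subset of $X$ to $\mathcal G$, with $r(\gamma_j(x))=x$, such that the maps $s\circ\gamma_j$ are injective, have disjoint ranges, and pull null sets back to null sets.

## 3. The building block

In this section and the next, $\nu$ is a positive section satisfying (5).

Call a section $\eta$ *tame* if for every $\varepsilon>0$ there is $C$ with $\|(\eta-C\nu)^+\|_\infty\le\varepsilon$. We record three properties.

* **(T1)** Tame sections are closed under $\|\cdot\|_\infty$-limits and countable convex combinations.
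* **(T2)** If $a$ is a kernel and $a*\nu$ and $\eta$ are tame, then $a*\eta$ is tame. Indeed,
$$a*\eta\le CC'\nu+C(a*\nu-C'\nu)^++a*(\eta-C\nu)^+,$$
and we choose first $C$ and then $C'$.
* **(T3)** If $\eta$ is tame, with $\varepsilon,C$ as above, then $g\eta(A)\le C\,g\nu(A)+\varepsilon$ for almost every $x$, almost every $g\in\mathcal G^x$ and all $A\subset Y_x$. Applied to complements, this shows that $\eta$ also satisfies (5).

**Lemma 5.** *Let $F$ be a finite set of tame sections. There is a conull Borel set $X_F\subset X$ with the following property. For all $x\in X_F$, $\zeta\in\operatorname{Prob}(Y_x)$ and $\varepsilon>0$, some $j$ satisfies*
$$\|k^j_x*\eta-\zeta\|<\varepsilon\qquad\text{for all }\eta\in F.$$

*Proof.* By (5) and (T3) there is a conull Borel set $X_F$ such that, for $x\in X_F$, non-null $A\subset Y_x$ and $\delta>0$, the set
$$\{g\in\mathcal G^x: g\eta(A)>1-\delta\text{ for all }\eta\in F\} \tag{7}$$
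is non-null. Fix $x\in X_F$. By density of the $k^j_x$, it suffices to show that $(\zeta)_{\eta\in F}$ lies in the closure of the convex set
$$\{(\kappa*\eta)_{\eta\in F}:\kappa\in\operatorname{Prob}(\mathcal G^x)\}\subset L^1(Y_x)^F.$$
If it does not, the Hahn–Banach theorem gives $\varphi_\eta\in L^\infty(Y_x)$ such that, with $\varphi=\sum_\eta\varphi_\eta$,
$$\operatorname*{ess\,sup}_g\sum_\eta\langle g\eta,\varphi_\eta\rangle<\langle\zeta,\varphi\rangle\le\operatorname{ess\,sup}\varphi .$$
Choose a non-null set $A$ on which $\varphi>\operatorname{ess\,sup}\varphi-\delta$ and every $\varphi_\eta$ oscillates by at most $\delta$. For $g$ in the set (7),
$$\sum_\eta\langle g\eta,\varphi_\eta\rangle\ge\operatorname{ess\,sup}\varphi-\delta-\delta\sum_\eta(1+2\|\varphi_\eta\|_\infty).$$
For small $\delta$ this is a contradiction. ∎

Taking the least such $j$ makes the choice Borel in any parameters.

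**Lemma 6.** *Let $F\ni\nu$ be a finite set of tame sections. Let $b$ be a positive kernel with $\|b_x*\eta-\nu_x\|\le\varepsilon$ for all $\eta\in F$ and all $x$ outside a set of measure less than $\delta$. Then there is a positive kernel $a$, equal to $b$ outside a set of measure less than $\delta$, such that*
$$a*\nu\text{ is tame},\qquad \|a*\eta-\nu\|_\infty\le\varepsilon\quad(\eta\in F). \tag{8}$$

*Proof.* Put $b^0=b$. For $j\ge1$, Lemma 5 gives a positive kernel $b^j$ with $\|b^j*\eta-\nu\|_\infty\le\varepsilon/j$ for all $\eta\in F$.

For each $j\ge0$ and each $x$ we have $b^j_x*\nu\ll\nu_x$. Hence $\|(b^j_x*\nu-C\nu_x)^+\|\to0$ as $C\to\infty$. By Egorov's theorem this convergence is uniform on Borel sets $W_j$ with $m(X\setminus W_0)<\delta$ and $m(X\setminus W_j)<1/j$ for $j\ge1$. We may take $W_0$ disjoint from the exceptional set of $b$.

Let $a_x=b^{j(x)}_x$, where $j(x)$ is the least $j$ with $x\in W_j$. Only tameness needs checking. Fix $\varepsilon'>0$. If $j(x)\ge\varepsilon/\varepsilon'$, then $\|(a_x*\nu-\nu_x)^+\|\le\varepsilon'$. The finitely many other values of $j(x)$ are handled by one constant $C$, by uniform convergence. ∎

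For a kernel $c$ and a Borel set $A\subset Y$, put
$$\Psi_A(c)=\iint\psi(g\nu(A))\,dc_x(g)\,dm(x).$$

**Proposition 7.** *Let $F\ni\nu$ be a finite set of tame sections, and let $\varepsilon>0$.*

*(a) Given finitely many kernels $\sigma$ and finitely many Borel sets $A\subset Y$, there is a positive kernel $a$ satisfying (8) and $\Psi_A(\sigma*a)\le\varepsilon$ for all of them.*

*(b) Suppose $Y$ is amenable. Given finitely many signed kernels $\sigma$, there is a positive kernel $a$ satisfying (8) and $\|\sigma*a\|_1\le\|\sigma*\nu\|_1+\varepsilon$ for all of them.*

*Proof.* For $y\in Y_x$, let $e^l_y$ be $\nu_x$ conditioned on the atom of the $l$-th partition of $Y$ that contains $y$. If that atom is $\nu_x$-null, put $e^l_y=\nu_x$. By martingale convergence, for every $\zeta\in\operatorname{Prob}(Y_x)$ and every Borel $A\subset Y_x$,
$$\Big\|\int e^l_y\,d\zeta(y)-\zeta\Big\|\to0,\qquad e^l_y(A)\to1_A(y)\quad\text{for }\nu_x\text{-a.e. }y. \tag{9}$$
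By Lemma 5, choose a Borel family of probability measures $\kappa^l_y\sim\lambda^{\pi(y)}$ with
$$\|\kappa^l_y*\eta-e^l_y\|<1/l\qquad(\eta\in F,\ \pi(y)\in X_F).$$
For a finite signed measure $M$ on $\mathcal G^x\times Y_x$, define
$$T_lM=\int g\kappa^l_{g^{-1}y}\,dM(g,y)\in L^1(\mathcal G^x).$$
The map $T_l$ is a linear contraction. It satisfies $T_l(hM)=hT_lM$, where $h\in\mathcal G$ acts diagonally.

In case (a), put $M_x=\delta_x\otimes\nu_x$. In case (b), put $M_x=\int\mu_y\otimes\delta_y\,d\nu_x(y)$, where $\mu$ is one of the families in (6), chosen below independently of $l$. In both cases $b^l_x=T_lM_x$ defines a positive kernel.

*Step 1: $b^l_x*\eta\to\nu_x$ for almost every $x$ and all $\eta\in F$.* Let $c_x$ be the first marginal of $M_x$. We can write
$$M_x=\int\delta_g\otimes g\zeta_g\,dc_x(g),\qquad\zeta_g\in\operatorname{Prob}(Y_{s(g)}).$$
This is clear in case (a). In case (b) it holds because $M_x\ll\lambda^x\otimes\nu_x$. Taking second marginals gives $\nu_x=\int g\zeta_g\,dc_x(g)$, while
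$$b^l_x*\eta=\iint g(\kappa^l_y*\eta)\,d\zeta_g(y)\,dc_x(g).$$
For almost every $x$ we have $s(g)\in X_F$ for $c_x$-almost every $g$. For such $x$,
$$\|b^l_x*\eta-\nu_x\|\le\frac1l+\int\Big\|\int e^l_y\,d\zeta_g(y)-\zeta_g\Big\|\,dc_x(g).$$
This tends to $0$ by (9) and dominated convergence.

*Step 2 in case (a).* Here $b^l_z=\int\kappa^l_y\,d\nu_z(y)$. Let $w\in\mathcal G$ have source $z\in X_F$, and put $A'=w^{-1}(A\cap Y_{r(w)})$. Since $\psi$ is concave and $1$-Lipschitz,
$$\int\psi(wg\nu(A))\,db^l_z(g)\le\int\psi\big((\kappa^l_y*\nu)(A')\big)\,d\nu_z(y)\le\frac1l+\int\psi(e^l_y(A'))\,d\nu_z(y).$$
This tends to $0$ by (9). Integrating over $w$ gives $\Psi_A(\sigma*b^l)\to0$.

*Step 2 in case (b).* By equivariance, $\sigma_x*b^l=T_l\big(\int gM_{s(g)}\,d\sigma_x(g)\big)$. Moreover,
$$gM_{s(g)}=\int g\mu_{g^{-1}y}\otimes\delta_y\,d(g\nu)(y).$$
If we replace $g\mu_{g^{-1}y}$ by $\mu_y$ and integrate against $\sigma_x$, we get $\int\mu_y\otimes\delta_y\,d(\sigma_x*\nu)(y)$. This measure has norm $\|\sigma_x*\nu\|$. Therefore
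$$\|\sigma*b^l\|_1\le\|\sigma*\nu\|_1+\iiint\|g\mu_{g^{-1}y}-\mu_y\|\,d(g\nu)(y)\,d|\sigma_x|(g)\,dm(x).$$
The last integral is taken against a finite measure that is absolutely continuous with respect to the measure in (6). So we can choose $\mu$ to make it less than $\varepsilon/2$ for all the given $\sigma$. This choice does not depend on $l$.

*Step 3.* Choose $\delta$ so that (3) holds with $\varepsilon/2$ for all the given $\sigma$. By Steps 1 and 2, for large $l$ the kernel $b^l$ satisfies the hypothesis of Lemma 6, as well as the required inequalities with $\varepsilon/2$. Let $a$ be the kernel given by Lemma 6. Both $\Psi_A$ and $\|\cdot\|_1$ are $1$-Lipschitz for $\|\cdot\|_1$, so $a$ has the required properties. ∎

## 4. Proof of Theorem 1

### Necessity

For a boundary, the martingale $w_t\nu(A)$ tends to $1$ with probability $\nu_x(A)$. Since $w_t$ has an absolutely continuous law, (5) follows. For a Poisson boundary, (5) holds because $\Pi_x$ is isometric. The action on the Poisson boundary of a kernel is amenable by Kaimanovich's theorem [Ka, §5].

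### Records

Let $N_1,N_2,\dots$ be independent positive integer-valued random variables with $\mathbb P(N_t\ge n)=1/n$. Put $\alpha_n=\mathbb P(N_t=n)$. Let $\tau_n<\tau_n'$ be the first two times $t$ at which $N_t\ge n$. Both $\tau_n$ and $\tau'_n-\tau_n$ have mean $n$, and $\tau_n\to\infty$. Consider the event
$$B_n=\{N_{\tau_n}=N_{\tau'_n}=n\}\cup\{\tau'_n-\tau_n>n^3\}.$$
Its first part has probability $(n+1)^{-2}$. Markov's inequality bounds the second, so
$$\mathbb P(B_n)\le2/n^2. \tag{10}$$
If $B_n$ does not occur, the following holds.

**(R)** Either $\tau_{n+1}=\tau_n$, or the block $N_{\tau_n},\dots,N_{\tau_{n+1}-1}$ consists of the value $n$ followed by fewer than $n^3$ values smaller than $n$.

### The kernel

Assume $Y$ is SAT, and in case (b) also amenable. Let $A_1,A_2,\dots$ enumerate a countable algebra generating the Borel sets of $Y$. We construct positive kernels $a_1,a_2,\dots$ inductively. For $n\ge2$ write
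$$c_n=\Big(1-\frac1n\Big)^{-1}\sum_{i<n}\alpha_ia_i.$$
Given $a_1,\dots,a_{j-1}$, put
$$F_j=\{a_{i_1}*\dots*a_{i_u}*\nu:\ 0\le u\le j^3,\ \ i_1,\dots,i_u<j\}.$$
This finite set contains $\nu$, and its elements are tame by (T2). Let $a_j$ be given by Proposition 7 with $F=F_j$, $\varepsilon=2^{-j}$, and the following data, where $i\le j$, $2\le n\le j$ and $1\le u<n^3$:

* in case (a), the kernels $c_n^{*u}$ and the sets $A_i$;
* in case (b), the signed kernels $\sigma^i*c_n^{*u}$.

Define the positive kernel $p=\sum_j\alpha_ja_j$.

### The stationary section

Let $Z_t=a_{N_1}*\dots*a_{N_t}*\nu$, with $Z_0=\nu$. This is a random tame section with countably many values, and $\mathbb EZ_t=p^{*t}*\nu$. If $B_n$ does not occur, then (R), (8) and (2) give
$$\|Z_t-Z_{\tau_n-1}\|_\infty\le2^{-n}\qquad(\tau_n-1\le t\le\tau_{n+1}-1).$$
By (10) and the Borel–Cantelli lemma, $(Z_t)$ is almost surely Cauchy. By bounded convergence,
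$$\delta_l:=\mathbb E\sup_{t,u\ge l}\|Z_t-Z_u\|_\infty\longrightarrow0.$$
So $p^{*t}*\nu$ converges in $\|\cdot\|_\infty$ to a section $\hat\nu$, and
$$\|p^{*l}*\nu-\hat\nu\|_\infty\le\delta_l.$$

By (2), $p*\hat\nu=\hat\nu$. By (T1), $\hat\nu$ is tame, so it satisfies (5) by (T3). It is also positive. Indeed, if $\hat\nu_x(A)=0$, then stationarity and $p_x\sim\lambda^x$ give $g\hat\nu(A)=0$ for almost every $g$. By (5), $A$ is null.

Thus the Poisson transform of $\hat\nu$ is an isometry from $L^\infty(Y_x)$ into $H_x(p)$ for almost every $x$.

Given $\tau_n=u+1$, the variables $N_1,\dots,N_u$ are independent, each with the law of $N_1$ conditioned on $N_1<n$. So for $n\ge2$ and $t>n^3$,
$$p^{*t}=\sum_{1\le u<n^3}\ \sum_{j\ge n}\mathbb P(\tau_n=u+1,\ N_{\tau_n}=j)\;c_n^{*u}*a_j*p^{*(t-u-1)}+\rho_{n,t}. \tag{11}$$
Here $\rho_{n,t}\ge0$ has mass $\mathbb P(\tau_n=1\text{ or }\tau_n>n^3)\le2/n$ on each fibre.

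### End of case (a)

Define $\hat\Psi_A$ like $\Psi_A$, with $\hat\nu$ in place of $\nu$. Stationarity and concavity of $\psi$ give $\hat\Psi_A(c*p)\le\hat\Psi_A(c)$ for every kernel $c$. By (T3), for each $\varepsilon>0$ there is $C$ with $\hat\Psi_A\le C\Psi_A+\varepsilon$. For $n\ge\max(i,2)$, formula (11) now gives
$$\limsup_t\hat\Psi_{A_i}(p^{*t})\le C2^{-n}+\varepsilon+2/n.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\hat\Psi_{A_i}(p^{*t})\to0$.

The integrals in (4), formed with $\hat\nu$, are non-increasing in $t$. So (4) holds for almost every $x$ and all the sets $A_i$. Replacing $A_i$ by any Borel set $A$ changes these integrals by at most $\hat\nu_x(A\triangle A_i)$. Hence (4) holds for all $A$, and $Y$ is a boundary of $p$.

### End of case (b)

Fix $\sigma=\sigma^i$ and let $n\ge\max(i,2)$. By (11), the choice of $a_j$, and (2),
$$\limsup_t\|\sigma*p^{*t}\|_1\le\|\sigma*\hat\nu\|_1+D_n+2^{-n}+2/n, \tag{12}$$
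where
$$D_n=\sum_{u\ge1}\mathbb P(\tau_n=u+1)\,\|c_n^{*u}*\nu-\hat\nu\|_\infty .$$

We claim that $D_n\to0$. Fix $l\ge1$. The terms with $u<l$ contribute at most $2\mathbb P(\tau_n\le l)\le2l/n$. For $u\ge l$,
$$c_n^{*u}*\nu-c_n^{*l}*\nu=\mathbb E[Z_u-Z_l\mid\tau_n=u+1].$$
The weighted sum of the norms of these differences is therefore at most $\delta_l$. Also $\|c_n-p\|_\infty\le2/n$, so $\|c_n^{*l}*\nu-\hat\nu\|_\infty\le2l/n+\delta_l$. Altogether $D_n\le4l/n+2\delta_l$, which proves the claim.

For almost every $x$, the numbers $\|\sigma_x*p^{*t}\|$ are non-increasing in $t$. They are bounded below by $\|\sigma_x*p^{*t}*\hat\nu\|=\|\sigma_x*\hat\nu\|$. By (12) they converge to this bound almost everywhere. Density of the $\sigma^i_x$ gives, for almost every $x$,
$$\lim_t\|\sigma*p^{*t}\|=\|\sigma*\hat\nu\|\qquad\text{for all }\sigma\in L^1(\mathcal G^x).$$

Fix such an $x$ and $f\in H_x(p)$. Since $\langle\sigma,f\rangle=\langle\sigma*p^{*t},f\rangle$ for every $t$,
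$$|\langle\sigma,f\rangle|\le\|f\|_\infty\,\|\sigma*\hat\nu\|.$$
So $\sigma*\hat\nu\mapsto\langle\sigma,f\rangle$ is a well-defined bounded functional on a subspace of $L^1(Y_x)$. By Hahn–Banach it is given by some $\varphi\in L^\infty(Y_x)$, and $f$ is the Poisson transform of $\varphi$. The Poisson transform is therefore a surjective isometry. ∎

## 5. Proof of Theorem 2

### Finite orbits

Let $X_{\rm fin}$ be the invariant Borel set of points with finite orbit. For $x\in X_{\rm fin}$, let $O_x$ be the finite set of atoms of $o_x$. If $y\in O_x$, then $O_y=O_x$. Put
$$X_*=\{x\in X_{\rm fin}:x\in O_x\}.$$
Then $o_x(X_{\rm fin}\setminus X_*)=0$ for every $x$. By (1), $X_*$ is conull in $X_{\rm fin}$. The sets $O_x$ partition $X_*$, and by (1) the saturation in $X_*$ of a null set is null.

Let $x\in X_*$. The measure $\lambda^x$ restricts to a non-zero, $\sigma$-finite, left-invariant measure on the isotropy group $G_x$. By Mackey's theorem [Ma, Theorem 7.1], $G_x$ has a unique locally compact second countable group topology with the given Borel structure, and this measure is a Haar measure. This is the topology meant in Theorems 2 and 3.

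For each $y\in O_x$ choose $\gamma_y\in\mathcal G^x$ with source $y$. Up to a $\lambda^x$-null set,
$$\mathcal G^x=\bigsqcup_{y\in O_x}G_x\gamma_y. \tag{13}$$
On each piece $\lambda^x$ is left-invariant, so it corresponds to a Haar measure of $G_x$.

*Proof of (a).* Let $\nu$ be a positive section. By (13), the translates $g\nu$ are the $G_x$-translates of the finitely many measures $\gamma_y\nu_y$. All of these are equivalent to $\nu_x$. So (5) holds at $x$ if and only if the action of $G_x$ on $(Y_x,\nu_x)$ is SAT. ∎

### Infinite orbits

**Lemma 8.** *For $j\ge1$, let $(o^j_x)$ be a Borel family of probability measures on $X$. Assume that, for almost every $x$, $o^j_x\ll o_x$ and $o^j_x$ is not carried by a finite set. Then there are disjoint Borel sets $E_j\subset X$ such that, for almost every $x$, we have $o^j_x(E_j)>0$ for all large $j$.*

*Proof.* First fix $j$ and $0<\varepsilon<1$. Form a random set $U$ by including each atom of the $l$-th partition of $X$ independently with probability $\varepsilon/2$. Let $n_l(x)$ be the number of atoms charged by $o^j_x$. Then $n_l(x)\to\infty$ almost everywhere, and
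$$\mathbb E\big[m(U)+m\{x:o^j_x(U)=0\}\big]=\frac\varepsilon2+\int\Big(1-\frac\varepsilon2\Big)^{n_l(x)}dm(x).$$
So some Borel set $U$ has $m(U)<\varepsilon$ and $m\{x:o^j_x(U)=0\}<\varepsilon$.

By (1), each measure $m_i=\int o^i_x\,dm$ is absolutely continuous with respect to $m$. We can therefore choose inductively sets $U_j$ and numbers $d_j>0$ with
$$m\{x:o^j_x(U_j)\le d_j\}<2^{-j},\qquad m_i(U_j)\le2^{-j}d_i\quad(i<j).$$
Then $m_j(\bigcup_{k>j}U_k)\le2^{-j}d_j$. By Markov's inequality, $o^j_x(\bigcup_{k>j}U_k)<d_j$ outside a set of measure at most $2^{-j}$. Put $E_j=U_j\setminus\bigcup_{k>j}U_k$ and apply the Borel–Cantelli lemma. ∎

**Lemma 9.** *For a section $\theta$ and $\varepsilon>0$, put $V(\theta,\varepsilon)=\{g:\|g\theta-\theta_{r(g)}\|<\varepsilon\}$. Then $\lambda^x(V(\theta,\varepsilon))>0$ for almost every $x$.*

*Proof.* Let $N$ be the Borel set where this fails, and fix any $x$. Since $\operatorname{Prob}(Y_x)$ is separable, for $\lambda^x$-almost every $g$ the set $\{g'\in\mathcal G^x:\|g'\theta-g\theta\|<\varepsilon\}$ is non-null. This set equals $g\,(V(\theta,\varepsilon)\cap\mathcal G^{s(g)})$, so $s(g)\notin N$. Thus $\lambda^x(s^{-1}N)=0$ for all $x$, and $m(N)=0$ by (1). ∎

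*Proof of (b) and (c).* Let $(\theta^j)$ be positive sections such that every tail of the sequence is dense in every $\operatorname{Prob}(Y_x)$. In (b) take them independent of $x$. It suffices to find a positive section $\nu$ such that, for almost every $x$ and all large $j$,
$$\lambda^x\{g:\|g\nu-\theta^j_x\|<1/j\}>0. \tag{14}$$
Indeed, approximating a probability measure carried by $A$ then gives (5).

Consider (b) and the diffuse case of (c). Put $V_j=V(\theta^j,1/j)$. Let $o^j_x$ be the image under $s$ of $q_x$ conditioned on $V_j$. In (b) we have $V_j=\mathcal G$, so $o^j_x=o_x$. In the diffuse case, $o^j_x$ is defined almost everywhere by Lemma 9 and has no atoms. In both cases Lemma 8 gives sets $E_j$. Put $\nu=\theta^j$ on $E_j$ and $\nu=\beta$ elsewhere. The set in (14) contains $V_j\cap s^{-1}(E_j)\cap\mathcal G^x$, so (14) holds.

In the properly infinite case, put $\nu_{s(\gamma_j(x))}=\gamma_j(x)^{-1}\theta^j_x$, and $\nu=\beta$ off the ranges of the maps $s\circ\gamma_j$. The set in (14) contains
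$$\gamma_j(x)\big(V(\nu,1/j)\cap\mathcal G^{s(\gamma_j(x))}\big).$$
This is non-null for almost every $x$, by Lemma 9 and because $s\circ\gamma_j$ pulls null sets back to null sets. ∎

**Remark.** Part (c) fails in type $\mathrm{II}_1$. Let a countable equivalence relation with infinite classes and invariant probability measure $m$ act on itself. A positive section assigns to each $y$ a fully supported probability measure $\nu_y$ on its class. Since $\nu_y(x)<1$, condition (5) would force $\sum_y\nu_y(x)=\infty$ for almost every $x$. But invariance of $m$ gives $\int\sum_y\nu_y(x)\,dm(x)=1$.

## 6. Proof of Theorem 3

**(2)⇔(3).** If a locally compact second countable group is not Choquet–Deny, then it has a non-trivial Poisson boundary, which is a SAT space. Conversely, by Theorem 1(a) a non-trivial SAT action is a boundary, and so gives non-constant bounded harmonic functions.

**(2)⇒(1).** Let $p$ be a kernel with $p_y\sim\lambda^y$ for every $y$. Let $x\in X_*$ be such that $G_x$ is Choquet–Deny, and let $f\in H_x(p)$. Replacing $f$ by the representative $g\mapsto\int f(gh)\,dp_{s(g)}(h)$, we may assume that $f$ is harmonic at every point.

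Let $T$ be the first time $t\ge1$ at which the chain $(w_t)$ on $\mathcal G^x$ lies in $G_x$. It is almost surely finite, because $s(w_t)$ is a Markov chain on the finite set $O_x$ with positive transition probabilities. From every starting point, the law of $w_T$ is absolutely continuous.

Let $\theta$ be the law of $w_T$ for the chain started at the unit $x$. It dominates $p_x|_{G_x}$, so it is equivalent to Haar measure. Started at $h\in G_x$, the law is $h\theta$. Optional stopping gives $f(g)=\mathbb E_gf(w_T)$. So $f|_{G_x}$ is $\theta$-harmonic, hence constant almost everywhere. The same formula then shows that $f$ is constant.

**(1)⇒(2).** Suppose first that $X_\infty=X\setminus X_{\rm fin}$ is non-null. Apply Theorems 2(b) and 1(a) to the restriction of $\mathcal G$ to $X_\infty$ and the bundle $X_\infty\times[0,1]$. Extend the resulting kernel by $q$. For almost every $x\in X_\infty$, the harmonic functions contain a copy of $L^\infty[0,1]$. So $\mathcal G$ is not Choquet–Deny.

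It remains to treat the isotropy groups over $X_*$. Call an absolutely continuous probability measure $\theta$ on a group $G$ *Liouville* if all bounded $\theta$-harmonic functions are constant. This holds if and only if
$$\Big\|(\kappa-\theta)*\frac1n\sum_{i=1}^n\theta^{*i}\Big\|\to0\qquad\text{for all }\kappa\in\operatorname{Prob}(G). \tag{15}$$
Indeed, (15) gives $\langle\kappa-\theta,f\rangle=0$ for every harmonic $f$, so $f$ is constant. If (15) fails, pass to a subsequence along which the norms stay away from $0$, and take norming functions $f_n$ of norm one. A weak* cluster point of the $n$-th Cesàro averages of the $f_n$ is harmonic and is not annihilated by $\kappa-\theta$.

Fix $d\ge1$. Let $X_d\subset X_*$ be a Borel set containing exactly one point of each $O_x$ of size $d$, and no other points. For $x\in X_d$, enumerate $O_x=\{y_1(x),\dots,y_d(x)\}$ in a Borel way. Consider all tuples $(x,\theta,\gamma_1,\dots,\gamma_d)$ such that:

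* $x\in X_d$, $r(\gamma_i)=x$ and $s(\gamma_i)=y_i(x)$;
* $\theta$ is a Borel probability measure on $\mathcal G$ equivalent to $\lambda^x|_{G_x}$;
* $\theta$ is not Liouville on $G_x$.

These tuples form a Borel set. Equivalence of measures, convolution and total variation are Borel, and in (15) it suffices to test the measures $k^j_x$ conditioned on $G_x$.

The projection of this set to $X_d$ consists of the points whose isotropy group is not Choquet–Deny. It is analytic, hence measurable. Isotropy groups along an orbit are isomorphic. So if the isotropy condition in (2) fails, this projection is non-null for some $d$. The Jankov–von Neumann theorem [Ke, 18.1] then gives a Borel choice of tuple over a non-null Borel set $E\subset X_d$.

For $x\in E$ put
$$p_{y_i(x)}=\frac1d\sum_{j=1}^d\gamma_i^{-1}\theta\gamma_j, \tag{16}$$
and put $p=q$ elsewhere. By (13) this is a positive kernel. If $f$ is a non-constant bounded $\theta$-harmonic function on $G_x$, then $h\gamma_j\mapsto f(h)$ is a non-constant element of $H_x(p)$. So $\mathcal G$ is not Choquet–Deny. ∎

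## 7. Proof of Theorem 4

**Lemma 10.** *Let $R$ be a countable Borel equivalence relation on $X$ with infinite classes. Let $C\subset R$ be a reflexive, symmetric, locally finite Borel relation. Then there is a Borel involution $\iota$ with graph in $R\setminus C$ such that $(\iota x,\iota y)\notin C$ whenever $x\ne y$ and $(x,y)\in C$.*

*Proof.* Consider unordered pairs $\{x,y\}$ with $(x,y)\in R\setminus C$. Say that two distinct pairs *conflict* if they intersect, or if they can be written as $\{x,y\}$, $\{x',y'\}$ with $(x,x'),(y,y')\in C$. We need a conflict-free Borel set of pairs that covers $X$.

Conflicts of the first kind admit a countable Borel colouring, because $R$ is a countable union of graphs of Borel involutions [FM]. Conflicts of the second kind form a locally finite Borel graph, which also admits one [KST, §4]. Going greedily through the colour classes of the product colouring gives a maximal conflict-free Borel set of pairs.

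Let $x$ and $y$ be uncovered points in the same class. By maximality, either $(x,y)\in C$, or some chosen pair $\{x',y'\}$ has $(x,x'),(y,y')\in C$. So every class has only finitely many uncovered points.

The classes that contain an uncovered point therefore have a Borel transversal, and can be enumerated in a Borel way. On these classes start afresh: repeatedly pair the first uncovered point with the first partner that gives an allowed pair and no conflict. At each step only finitely many partners are excluded. ∎

*Proof of Theorem 4.* By the Lusin–Novikov theorem, $\mathcal G$ is covered by countably many Borel bisections. We may assume that each either lies in the isotropy or has disjoint source and range. Adding inverses (in the second case) and units extends each to a global bisection. List these as $b_n$, $n\ge10$. Let $\bar b_n$ be the permutation of $X$ that sends $r(g)$ to $s(g)$ for $g\in b_n$.

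Each $f_n=\frac12(1_{b_n}+1_{b_n^{-1}})$ is a symmetric kernel. Hence $\sum_{n\ge10}2^{9-n}f_n$ is positive, symmetric and of bounded entropy. We use this kernel on any invariant set where no other is specified.

Suppose the isotropy condition of Theorem 3(2) fails over $X_*$. By [FHTV], in the selection of §6 we may add the Borel conditions that $\theta$ is symmetric and has finite entropy. After shrinking $E$, the entropy is bounded. Then (16) gives the required kernel.

Otherwise $X_\infty$ is non-null, and after restricting to it we may assume that all orbits are infinite. Let $\iota_9$ be a fixed-point-free involution, given by Lemma 10 with $C$ the diagonal. For $n\ge10$, define inductively
$$S_n=\{\mathrm{id}\}\cup\{\iota_i:9\le i<n\}\cup\{\bar b_i^{\pm1}:10\le i<n\}.$$
Let $\iota_n$ be given by Lemma 10 for $C_n=\{(x,wx):x\in X,\ w\in S_n^{3n^4}\}$. Lift $\iota_n$ to a Borel bisection $I_n=I_n^{-1}$, by choosing one arrow and its inverse for each pair $\{x,\iota_nx\}$. Put
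$$p=\sum_{n\ge10}10\,\alpha_n\big((1-2^{-n})1_{I_n}+2^{-n}f_n\big).$$
This kernel is positive and symmetric. Its entropy at each point is at most $\log3$ plus the entropy of $(10\alpha_n)_{n\ge10}$, which is finite.

Fix any $x_0\in X$ and put $x_1=\iota_9x_0$. For $i=0,1$ define
$$K_i^9=\{x_i\},\qquad K_i^n=K_i^{n-1}\cup S_n^{n^3}\iota_nK_i^{n-1},\qquad K_i=\bigcup_nK_i^n.$$
We show by induction that $K_0^n\cap K_1^n=\emptyset$. Both sets $K_i^{n-1}$ lie in $S_n^{n^4}x_0$. Let $u\in K_0^{n-1}$ and $v\in K_1^{n-1}$, so that $u\ne v$ and $v\in S_n^{2n^4}u$. Let $w,w'\in S_n^{n^3}$.

* The equality $w\iota_nu=w'\iota_nv$ would give $(\iota_nu,\iota_nv)\in C_n$.
* The equality $w\iota_nu=v$ would give $(u,\iota_nu)\in C_n$, and similarly with $u$ and $v$ exchanged.

Both are excluded by Lemma 10. So $K_0\cap K_1=\emptyset$.

The source of the $p$-chain is a random walk on the orbit. At time $t$ it draws a level $N_t$ with $\mathbb P(N_t\ge n)=10/n$ for $n\ge10$. At level $n$ it applies $\iota_n$ with probability $1-2^{-n}$, and one of $\bar b_n^{\pm1}$ otherwise. The bound (10) still holds for $n\ge10$, and now $\tau_{10}=1$. With probability at least
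$$1-\sum_{n\ge10}\big(2n^{-2}+2^{-n}\big)>\tfrac23,$$
no event $B_n$ with $n\ge10$ occurs, and the step at time $\tau_n$ is $\iota_n$ whenever $N_{\tau_n}=n$. On this event, (R) shows by induction that the walk from $x_i$ stays in $K_i^n$ up to time $\tau_{n+1}-1$. So it stays in $K_i$ forever.

Let $h(y)$ be the probability that the walk from $y$ eventually stays in $K_0$. Then $h$ is harmonic, $h(x_0)>2/3$ and $h(x_1)<1/3$. Hence $h\circ s$ is a non-constant element of $H_{x_0}(p)$. ∎
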